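\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\GE}{\mathcal{GE}}
\newcommand{\bGE}{\overline{\mathcal{GE}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}

\begin{document}
\title[Stable degenerations of Godeaux surfaces]{Godeaux surfaces with an Enriques involution: all the stable degenerations}
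\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stable limits of Godeaux surfaces with an Enriques involution, with no assumption on the singularities or on the Cartier index. Every limit is the quotient by $\Z_4$ of a $\Z_2^3$-cover of a stable pair, and the pairs that occur are of twelve explicit types.
These pairs correspond bijectively to the points of the normalized compact moduli space, which we show to be a rational $6$-fold with finite quotient singularities. Its boundary has exactly thirteen irreducible components: eleven divisors, a surface and a curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a Godeaux surface we mean the canonical model $S$ of a surface of general type with $K_S^2=\chi(\OO_S)=1$. An involution of $S$ is an Enriques involution if the quotient is birational to an Enriques surface. The following is known about these surfaces and their degenerations:
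\begin{itemize}
\item[---] an Enriques involution forces the torsion group to be $\Z_4$ (\cite{CCM}), so $S$ belongs to the $8$-dimensional family of Reid (\cite{Reid});
\item[---] the main theorem of Mendes Lopes and Pardini in \cite{MP} states that $S$ is then given by the equations of an example of Keum and Lee (\cite{KL}). So these surfaces form an irreducible unirational locus $\GE$ of dimension $6$. The same paper constructs four examples of stable degenerations from covers of the quadric cone;
\item[---] Gorenstein stable Godeaux surfaces with worse than canonical singularities are classified in \cite{FPR}, and Reid's equations extend to the Gorenstein stable case (\cite{FR});
\item[---] non-Gorenstein limits of Godeaux surfaces have been studied mainly when they have only Wahl singularities (\cite{Kaz}, \cite{CU}, \cite{DRU}).
\end{itemize}

We extend the classification of \cite{MP} from $\GE$ to its whole closure $\bGE$ in the moduli space of stable surfaces (Theorem \ref{thm:main}). Every surface in $\bGE$ is determined by a ``configuration'', consisting of a degeneration of the quadric cone, three curves on it and an involution. There are twelve types of configurations. In ten of them the cone breaks, into as many as six components. The normal limits all satisfy a slightly generalized form of the equations of Keum and Lee (Corollary \ref{cor:normal}).

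In \S\ref{sec:moduli} we construct the normalization $\cN$ of $\bGE$. It is rational, it has finite quotient singularities, and its points are the isomorphism classes of configurations in our list (Theorem \ref{thm:moduli}). In \S\ref{sec:boundary} we show that its boundary consists of eleven divisors, a surface and a curve (Theorem \ref{thm:boundary}). We do not decide whether $\bGE$ is itself normal, and we do not treat the rest of Reid's family.
\smallskip

Several of the methods are borrowed. The quadric cone enters as in \cite[\S5]{MP}. The plan of degenerating the base of an abelian cover, and of building the moduli space by blowing up a toric model, is that of Alexeev and Pardini for Burniat surfaces (\cite{AP}). Toric degenerations come from regular subdivisions (\cite{GKZ}, \cite{Ale}). Points that are not log canonical are replaced by weighted projective planes as in \cite{GPSZ} and \cite{LSS}, where one of our three singularities, $Z_{12}$, also occurs. A complete answer is possible here for two reasons:
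\begin{itemize}
\item[(a)] the limit sees a subdivision of the Newton triangle only through a much smaller triangle, which very few edges can cross;
\item[(b)] because of the involution, the toric limits that fail to be log canonical along the invariant branch curve form just a chain of three rational curves in the parameter space.
\end{itemize}
\medskip

{\bf Notation and conventions:} The ground field is $\C$. We refer to \cite{Kol13} and \cite{Kol23} for log canonical (lc), klt and stable pairs. One-parameter families are taken over a smooth pointed curve with local parameter $\ep$; we shrink the curve and make finite base changes without notice. A \emph{model} of a family of pairs over the punctured curve is a normal projective extension $(\cX,\Delta)$ with $K_\cX+\Delta$ $\Q$-Cartier and reduced central fibre $X$. It is \emph{stable} if $(\cX,X+\Delta)$ is lc and $K_\cX+\Delta$ is relatively ample. The stable model is unique. By inversion of adjunction (\cite{Kaw}), the lc condition can be tested on the normalization of $X$, with the double curves added to the boundary.

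\section{Log canonical pairs and tails}

This section collects the local results needed for stable reduction.

\subsection{A local criterion}

\begin{lem}\label{lem:lc}
Let $C$ be an effective divisor on a smooth surface $Y$ and let $P\in Y$. The pair $(Y,\frac12C)$ is lc at $P$ in each of the following cases, where $\Lambda$ denotes a smooth curve through $P$:
\begin{enumerate}
\item[(i)] $\mult_PC\le4$ and no line occurs three or more times in the tangent cone;
\item[(ii)] $C=\Lambda+C'$ with $\mult_PC'\le2$ and $(\Lambda C')_P\le4$;
\item[(iii)] $C\le2\Lambda+C'$ with $(\Lambda C')_P\le2$.
\end{enumerate}
\end{lem}
\begin{proof}
Case (iii) is inversion of adjunction. In case (i) blow up $P$: the exceptional curve $E$ has coefficient at most $1$ in the crepant boundary, and (iii) applies along $E$. In case (ii) we may assume by (i) that $C'$ has tangent cone $2\Lambda$. After blowing up, the crepant boundary is $\frac12(E+\wt\Lambda+\wt C')$, with $E\wt C'=2$ and $\wt\Lambda\wt C'\le2$ over $P$. So the tangent cone of $\wt C'$ is neither $2E$ nor $2\wt\Lambda$, and (i) applies.
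\end{proof}

\subsection{Tails}\label{ssec:tails}
Let $x,y$ be local coordinates at a smooth point $P$ of a surface $X$ and let $B$ be a divisor with local equation $xyf=0$. We call $P$ \emph{special of weight $(r_1,r_2)$} if, giving $x,y$ the weights $r_1,r_2$, the initial form $f_0$ of $f$ is as follows up to rescaling:
\[
\begin{array}{c|c|c|c}
(r_1,r_2)&(2,3)&(1,2)&(1,1)\\ \hline
f_0&y^2+x^3&(y+x^2)^2&(y-x)^2(y-2x)
\end{array}
\]
In each case $f_0$ has degree $m=r_1+r_2+1$ and $xyf_0$ has no triple factor. Set $n_{ij}=m-r_1i-r_2j$. A \emph{tail} of weight $(r_1,r_2)$ is the plane $\pp(r_1,r_2,1)$, with coordinates $x,y,s$, together with a divisor
\begin{equation}\label{eq:tail}
B:\quad xy\Bigl(f_0+\sum_{n_{ij}>0}\bar c_{ij}x^iy^js^{n_{ij}}\Bigr)=0,\qquad(\bar c_{ij})\ne0.
\end{equation}
To \emph{attach} the tail at $P$, we take the $(r_1,r_2)$-blow-up $\pi\colon\wt X\to X$ and identify the exceptional curve $E=\pp(r_1,r_2)$ with $\{s=0\}$.

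\begin{lem}\label{lem:attach}
Let $(\cX,\Delta=\frac12\cB)$ be a model whose central fibre has a special point $P$. Assume that $\cB=\{xyf=0\}$ in local coordinates $x,y,\ep$, where $f=\sum c_{ij}(\ep)x^iy^j$ and $c_{00}\not\equiv0$. Set
\[\theta=\min_{n_{ij}>0}\ord(c_{ij})/n_{ij},\qquad \bar c_{ij}=(\ep^{-\theta n_{ij}}c_{ij})(0).\]
Then there is a model whose central fibre is obtained by attaching the tail \eqref{eq:tail} at $P$, and:
\begin{enumerate}
\item[(i)] $2(K+\Delta)$ restricts to $\OO(1)$ on the tail and to $\pi^*(2K_X+B)-E$ on $\wt X$;
\item[(ii)] the model together with its central fibre is lc along the tail, except at $x=y=0$ when the sum in \eqref{eq:tail} is a multiple of $x^2s$ or $y^2s$ in weight $(1,1)$, or of $x^3s$ in weight $(1,2)$. In these three cases that point is special of weight $(2,3)$, up to exchanging $x$ and $y$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\theta$ is an integer. Blow up $(x,y,\ep)$ with weights $(\theta r_1,\theta r_2,1)$. The exceptional divisor is the tail, with $s=\ep^\theta$, and it has multiplicity $1$ in the central fibre. Statement (i) holds because $xyf_0$ has degree $2(r_1+r_2)+1$.

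Since $xyf_0$ has no triple factor, Lemma \ref{lem:lc}(iii) applies along $E$ in the orbifold charts of both components. Now set $s=1$ and let $\bar f$ be the last factor in \eqref{eq:tail}. At the origin $\bar f$ has multiplicity at most $2$, so Lemma \ref{lem:lc}(i) applies unless its tangent cone is $x^2$ or $y^2$. This gives the three exceptions. Any other point lies on at most one axis, and on each axis $\bar f$ is a nonzero polynomial of degree at most $4$. If $\bar f$ has multiplicity at most $2$ at the point, we apply Lemma \ref{lem:lc}(i) or (ii). Otherwise the weight is $(1,1)$, the tangent cone of $\bar f$ is $f_0$, and Lemma \ref{lem:lc}(i) applies.
\end{proof}

\section{The surfaces and their limits}

\subsection{Equations}
Let $\cQ=\pp(1,1,2)$ be the quadric cone, with coordinates $u,v,z$. Its torus $\T$ has coordinates $t=u/v$ and $w=z/uv$. Consider the involutions
\[\tau(u,v,z)=(u,-v,-z),\qquad \iota(u,v,z)=(v,u,z).\]
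Thus $\tau\in\T$ acts by $(t,w)\mapsto(-t,w)$. We identify a quartic form $F=cz^2+a(u,v)z+b(u,v)$ with the Laurent polynomial
\[F/(uv)^2=cw^2+w\sum_{|k|\le1}a_kt^k+\sum_{|k|\le2}b_kt^k,\]
and we write $F^\tau=F\circ\tau$. For $0\ne h\in\langle z,uv\rangle$, let $B_1,B_2,B_3$ be the divisors of $F,F^\tau,h$. Set $B=B_1+B_2+B_3$ and $\Delta=\frac12B$. The equations
\begin{equation}\label{eq:cover}
\xi^2=h,\qquad\eta_1^2=F,\qquad\eta_2^2=F^\tau\qquad(\deg\xi=1,\ \deg\eta_i=2)
\end{equation}
define a $\Z_2^3$-cover $\wt S\to\cQ$. Let $G\cong\Z_4$ be the group generated by
\[g(u,v,z,\xi,\eta_1,\eta_2)=(u,-v,-z,i\xi,\eta_2,-\eta_1),\]
and set $S(F,h)=\wt S/G$. Unless otherwise stated we take $h=z$. Then $G$ acts freely if and only if
\begin{equation}\label{eq:free}
c\ne0\quad\text{and}\quad B_1\cap B_2\cap B_3=\emptyset.
\end{equation}
We call $F$ \emph{admissible} if \eqref{eq:free} holds and $(\cQ,\Delta)$ is klt.

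\begin{lem}\label{lem:eq}
The surfaces in $\GE$ are the $S(F,z)$ with $F$ admissible. The variety $\GE$ is birational to the quotient of the $\pp^8$ of quartic forms by $\T\rtimes\langle\iota\rangle$, and it is rational.
\end{lem}
\begin{proof}
By \cite[Thm.~3.2]{MP}, a surface in $\GE$ is the quotient of a complete intersection
\[\lambda y_1y_3=F_+,\qquad\lambda_1y_1^2+\lambda_3y_3^2=F_-\]
in $\pp(1,1,1,2,2)$ by the free action $(u,v,\xi,y_1,y_3)\mapsto(u,-v,i\xi,-iy_1,iy_3)$. Here $F_\pm$ are quartic forms in $u,v,z=\xi^2$ with $F_\pm^\tau=\pm F_\pm$. Freeness forces $\lambda\lambda_1\lambda_3\ne0$, so we may take these constants equal to $1$. Setting $\eta_1=y_1+y_3$, $\eta_2=-i(y_1-y_3)$ and $F=2F_++F_-$ gives \eqref{eq:cover}. The Gorenstein surface $\wt S$ is canonical exactly when $(\cQ,\Delta)$ is klt.

Conversely, let $F$ be admissible. Then $K^2_{\wt S}=\chi(\OO_{\wt S})=4$, so $S(F,z)$ is a Godeaux surface. The element $g$ induces a free involution of the K3 surface $(\eta_1\eta_2)^2=FF^\tau$. The quotient by this involution is the quotient of $S(F,z)$ by $\xi\mapsto-\xi$, which is therefore an Enriques involution.

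The sections $u,v,\xi$ are the $G$-eigenvectors of $H^0(K_{\wt S})$, and $\xi$ belongs to the character of order $2$. The canonical map of $\wt S$ is branched on $FF^\tau=0$. Hence a general $F$ is determined by $S(F,z)$ up to scalars and $\T\rtimes\langle\iota\rangle$; clearly this group does not change $S(F,z)$. We can normalize a general $F$ by $c=a_0=1$ and $a_1=a_{-1}$. The residual group $\langle\tau,\iota\rangle\cong\Z_2^2$ acts linearly, hence diagonalizably, on the six remaining coefficients. So the quotient is rational.
\end{proof}

An \emph{arc} is a family of admissible forms over a punctured curve. It has a \emph{limit surface} $S\in\bGE$, and all points of $\bGE$ arise in this way. A \emph{configuration} is a surface $X$ with an involution $\tau$ and divisors $B_1$, $B_2=\tau B_1$ and $B_3=\tau B_3$. It is \emph{stable} if $(X,\frac12\sum B_i)$ is a stable pair. The central fibre of the stable model of the pairs $(\cQ,\Delta)$ is the \emph{limit configuration} of the arc.

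\begin{lem}\label{lem:finite}
Let $S$ and $X$ be the limit surface and the limit configuration of an arc. Then $S=\wt S/G$ for a $\Z_2^3$-cover $\wt S\to X$, and $\wt S\to S$ is \'etale over the smooth locus of $S$. As the arc varies, each of $S$ and $X$ determines the other up to finitely many possibilities.
\end{lem}
\begin{proof}
Let $\wt{\mathcal S}$ be the normalization of the stable model $\cX$ in the cover \eqref{eq:cover}, and let $\wt S$ be its central fibre. After extracting a square root of $\ep$, the cover is unramified at the generic points of $X$. So $K_{\wt{\mathcal S}}+\wt S$ is the pull-back of $K_\cX+X+\Delta$, and $\wt{\mathcal S}$ is stable. The group $G$ acts freely on the general fibre. It preserves $\ep$, so it fixes no component of the reduced divisor $\wt S$ pointwise. Thus it acts freely in codimension $1$ and $\wt{\mathcal S}/G$ is stable. By purity, $\wt S$ is \'etale over the smooth loci of $S$ and of $X\setminus B$.

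Fix $S$ or $X$. These smooth loci have finitely generated fundamental groups, so there are finitely many possibilities for the normalization of $\wt S$ and for its conductor. The gluing involution is an automorphism of a log curve of general type, so there are finitely many possibilities for $\wt S$ (\cite[Thm.~5.13]{Kol13}). Finally, $\operatorname{Aut}(\wt S)$ is finite, and the actions of $G$ and $\Z_2^3$ determine $S$, $X$, $\tau$ and $B$.
\end{proof}

\subsection{The twelve types}
Set $p=u-v$ and $q=u+v$, so that $\tau(p,q,z)=(q,p,-z)$. Let $Z_1,Z_2,Z_3$ be the sets of forms that are equivalent, under scalars and $\T$, to
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_1:&\quad cz^2+\alpha zpq+p^2q^2, &&(c,\alpha)\ne0;\\
Z_2:&\quad \kappa(pq-z)^2+\kappa'q^2(pq+z), &&(\kappa,\kappa')\ne0;\\
Z_3:&\quad cz^2+\alpha zq^2+pq^3, &&(c,\alpha)\ne0.
\end{aligned}
\end{equation}
Let $Z$ be their union. Up to equivalence, $Z_1$ meets $Z_2$ at $\kappa'=0$, and $Z_2$ meets $Z_3$ at the form $o:=q^2(pq+z)$.

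\begin{ex}[Toric configurations]\label{ex:toric}
Represent $t^kw^j$ by the point $(k,j)$. The monomials of $F$ are the nine lattice points of the triangle $\Theta$ with vertices $(\pm2,0),(0,2)$. Let $\Pi$ be the triangle with vertices $(\pm\frac12,\frac12),(0,1)$. Let $L$ and $M$ be the segments joining $(1,1)$ to $(-1,0)$ and to $(-2,0)$, respectively.

Cut $\Theta$ into pieces $\Theta_i$ along none, one or both of $L,M$, and set $\Pi_i=\Pi\cap\Theta_i$. Let $F_i$ be the part of $F$ supported on $\Theta_i$. Assume that the Newton polygon of $F_i$ contains $\Pi_i$ for every $i$. Let $X$ be the union of the toric surfaces $X_i$ of the polygons $\Pi_i$, glued along the curves of the common edges. The curves $B_1,B_2,B_3$ on $X_i$ are the birational transforms of the divisors of $F_i,F_i^\tau,z$ on $\cQ$. Cutting along the mirror images of $L,M$ gives isomorphic configurations, via $\iota$.

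According to the cuts, the configuration has type $(L)$, $(M)$ or $(LM)$. If there is no cut then $X=\cQ$, and we say that the type is $(Q)$ if $F\notin Z$.
\end{ex}

\begin{ex}[Other quadrics]\label{ex:quadrics}
Type $(Q')$ consists of the configurations on $\cQ$ with
\[h=uv,\quad c=1,\quad a_0=0,\quad(a_1,b_1,b_2)\ne0,\quad(a_{-1},b_{-1},b_{-2})\ne0.\]
For type $(V)$, take coordinates $x_0,x_1,z_0,z_1$ on $\pp^3$ and let $\tau$ change the signs of $z_0,z_1$. Set $X=\{x_0x_1=0\}$ and $B_3=\{z_1=0\}$, and let $B_1$ be cut out by
\[z_0^2+z_1^2+x_0l_0+x_1l_1+\gamma_0x_0^2+\gamma_1x_1^2,\]
where $l_i$ is a linear form in $z_0,z_1$ and $(l_i,\gamma_i)\ne0$ for $i=0,1$.
\end{ex}

\begin{ex}[Exchanged planes]\label{ex:planes}
Let $Y$ be a projective plane with affine coordinates $p,z$. Glue two copies $Y$ and $\tau Y$ along the line at infinity by $[p,z]\mapsto[p,-z]$. It is enough to give the curves on $Y$. We take $B_3=\{z=0\}$ and $B_i=\{f_i=0\}$ for $i=1,2$, with one of the following choices.

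For type $(P_{22})$ we take two conics
\begin{equation}\label{eq:conics}
\begin{aligned}
f_1&=p^2+\alpha_1pz+cz^2+\alpha_0z+\beta_1p+\beta_0,\\
f_2&=p^2-\alpha_1pz+cz^2-\alpha_2z-\beta_1p+\beta_4,
\end{aligned}
\end{equation}
with $(c,\alpha_1)\ne0$ and $(\alpha_0,\alpha_2,\beta_0,\beta_1,\beta_4)\ne0$. We exclude the configuration $o'$ which, up to translating $p$, rescaling and exchanging the planes, is given by
\begin{equation}\label{eq:o'}
f_1=p+z+(p-z)^2,\qquad f_2=(p+z)^2.
\end{equation}
The origin of $o'$ is special of weight $(1,2)$: for $x=z$ and $y=f_1$, the initial form of $f_2$ is $(y-4x^2)^2$.

For type $(P_{13})$ we let $Y$ be a tail of weight $(1,1)$, with $x=z$, $f_1=y=p+z$ and $f_2$ the cubic in \eqref{eq:tail}. We exclude the two exceptions of Lemma \ref{lem:attach}(ii).
\end{ex}

\begin{ex}[Configurations with tails]\label{ex:tails}
Tails are always attached in pairs exchanged by $\tau$.

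If $F\in Z\setminus Z_1$ is not equivalent to $o$, then the cone has two special points of weight $(2,3)$, by Lemma \ref{lem:cone} below. Attaching tails there gives type $(Q^c)$. Attaching tails of weight $(2,3)$ to either of the two configurations excluded from $(P_{13})$ gives type $(P^c_{13})$.

Finally, attach tails of weight $(1,2)$ to $o'$. Then contract the strict transform of the line $p+z=0$ and its image under $\tau$, so that each plane becomes a quadric cone. If the tail is not the exception of Lemma \ref{lem:attach}(ii), we get type $(P_{22}^t)$. If it is, we attach to it a further tail of weight $(2,3)$ and get type $(P_{22}^{tc})$.
\end{ex}

We can now state the classification.

\begin{thm}\label{thm:main}
The limit configurations of arcs are exactly the configurations of the twelve types in Examples \ref{ex:toric}--\ref{ex:tails}. The limit surface of an arc depends only on its limit configuration.

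Thus each of these configurations $X$ determines a stable Godeaux surface, the quotient by $\Z_4$ of a $\Z_2^3$-cover of $X$, and these are all the surfaces in $\bGE$.
\end{thm}

Table \ref{table} summarizes the types. Its last column lists the contributions to $K_S^2$ of the $\tau$-orbits of components of $X$. They are computed from the areas of the $\Pi_i$ and from Lemma \ref{lem:attach}(i).

\begin{table}[h]\caption{The limit configurations}\label{table}
\begin{tabular}{|c|c|c|c|}
\hline
type&components of $X$&moduli&$K_S^2$\\ \hline
$(Q)$&1&6&$1$\\
$(Q')$&1&5&$1$\\
$(V)$&2&4&$1/2+1/2$\\
$(L)$&2&5&$5/6+1/6$\\
$(M)$&2&5&$1/2+1/2$\\
$(LM)$&3&4&$1/2+1/3+1/6$\\
$(P_{22})$&2&5&$1$\\
$(P_{13})$&2&5&$1$\\
$(Q^c)$&3&5 (two families)&$5/6+1/6$\\
$(P^c_{13})$&4&4 (two families)&$5/6+1/6$\\
$(P^t_{22})$&4&5&$1/2+1/2$\\
$(P^{tc}_{22})$&6&4&$1/2+1/3+1/6$\\ \hline
\end{tabular}
\end{table}

\begin{cor}\label{cor:normal}
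The normal surfaces in $\bGE$ are exactly the surfaces $S(F,h)$ with $(F,h)$ of type $(Q)$ or $(Q')$ and $B$ reduced.
\end{cor}
\begin{proof}
If $S$ is normal, then by Lemma \ref{lem:finite} so are $\wt S$ and $X$, hence $X=\cQ$. When $X=\cQ$, the equations \eqref{eq:cover} define a flat family with normal total space, so they define $\wt S$. This complete intersection is normal if and only if $B$ is reduced.
\end{proof}

In the next section we prove that no other configuration occurs. The proof of Theorem \ref{thm:main} is concluded in \S\ref{sec:moduli}.

\section{Stable reduction}\label{sec:reduction}

\subsection{Singularities on the cone}
Write $a=\alpha_0q^2+\alpha_1pq+\alpha_2p^2$ and $b=\sum\beta_ip^iq^{4-i}$. At the point $P=\{p=z=0\}$, in the chart $q=1$, the curves $B_1$ and $B_2$ have equations
\begin{equation}\label{eq:local}
\begin{aligned}
f_1&=cz^2+z(\alpha_0+\alpha_1p+\alpha_2p^2)+\textstyle\sum\beta_ip^i,\\
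f_2&=cz^2-z(\alpha_2+\alpha_1p+\alpha_0p^2)+\textstyle\sum\beta_{4-i}p^i.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:cone}
Let $F$ be a quartic form with $(c,a)\ne0$.
\begin{enumerate}
\item[(i)] If $b\ne0$ and $F\notin Z$, then $(\cQ,\Delta)$ is lc along $\{z=0,\ uv\ne0\}$. For the forms \eqref{eq:Z} the same holds away from $P$ and $\tau P$. The point $P$ is special of weight $(1,1)$ for $o$, and of weight $(2,3)$ for the other forms not in $Z_1$.
\item[(ii)] If $F$ is not of the form $c(w-w_0)^2$, then $(\cQ,\frac12(B_1+B_2))$ is lc on $\{uv\ne0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Using $\T$, we may assume that the point under consideration is $P$. The intersection number of $B_3$ and $B_1+B_2$ at $P$ is $\ord_pb+\ord_qb\le4$. By Lemma \ref{lem:lc}(ii) we may therefore assume $\mult_P(B_1+B_2)\ge3$. Replacing $F$ by $F^\tau$ if necessary, we also assume $\mult_PB_1\le\mult_PB_2$.

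If $P\notin B_1$, then $c=\alpha_1=\alpha_2=0$, so $\alpha_0\ne0$. The tangent cone of $B$ is $zp^2(\beta_1p-\alpha_0z)$ and Lemma \ref{lem:lc}(i) applies. If $B_1$ and $B_2$ are both singular at $P$, then $F\in Z_1$ by \eqref{eq:local}.

It remains to consider $B_1$ smooth and $B_2$ singular at $P$. Then $\beta_0=\beta_3=\beta_4=\alpha_2=0$, and the part of degree $4$ of $zf_1f_2$ is
\[z(\alpha_0z+\beta_1p)(cz^2-\alpha_1zp+\beta_2p^2).\]
If $\beta_1=0$, then $\beta_2\ne0$ and Lemma \ref{lem:lc}(i) applies. If $\beta_1\ne0$, it applies unless the last factor is a multiple, possibly zero, of $z^2$ or of $(\alpha_0z+\beta_1p)^2$. In the first case $F\in Z_3$. In the second case $\alpha_0\ne0$, because $(c,a)\ne0$, and $F\in Z_2$.

For the forms \eqref{eq:Z}, the only pair of opposite roots $\pm t_0$ of $b$ is given by $pq=0$, so $P$ and $\tau P$ are the only bad points. For $o$ and for $Z_2$ take $(x,y)=(z,f_1)$; the initial forms of $f_2$ are $(y-x)^2(y-2x)$ and $\kappa(y/\kappa')^2-2\kappa'x^3$, respectively. For $Z_3$ take $(x,y)=(f_1,z)$; the initial form is $cy^2+x^3$.

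(ii) Translations of $w$ commute with $\tau$, so again we may assume that the point is $P$. If $b=0$, then $F=z(cz+a)$ with $a\ne0$. As $\ord_pa+\ord_qa\le2$, Lemma \ref{lem:lc}(iii) applies with $\Lambda=\{z=0\}$. If $b\ne0$, by (i) we need only consider $F\in Z$. For $Z_1$ and $o$, Lemma \ref{lem:lc}(i) applies to $B_1+B_2$. For the other forms Lemma \ref{lem:lc}(ii) applies with $\Lambda=B_1$.
\end{proof}

\subsection{Toric degenerations}\label{ssec:toric}
Let $F$ be an arc. For $m\in\Theta\cap\Z^2$, let $\psi(m)$ be the order in $\ep$ of the corresponding coefficient; it is finite at the vertices of $\Theta$ by \eqref{eq:free}. Let $\phi$ be the largest convex function on $\Theta$ with $\phi\le\psi$. We may assume that its slopes are integral. Its domains of linearity and their faces are the \emph{cells} of a subdivision of $\Theta$. For a cell $\gamma$, let $F_\gamma$ be the polynomial formed with the leading coefficients at the points $m\in\gamma$ where $\psi(m)=\phi(m)$.

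The lattice segments in $\Theta$ that meet the interior of $\Pi$ are $L$, $M$, their mirror images, and the two segments from $(0,0)$ to $(0,1)$ and $(0,2)$. We call the last two \emph{vertical}. Two of these segments can be edges of the same subdivision only if they are $L$ and $M$, or their mirror images.

\begin{prop}\label{prop:toric}
Assume that there is no vertical edge $\gamma$ for which $F_\gamma$ has a double root. Then the arc has a model with $K_\cX+\Delta$ ample, whose central fibre is of type $(V)$ if there is a vertical edge and is a toric configuration otherwise. The model is stable unless the central fibre is a cone with equation in $Z$. In that case the lc condition fails only at the two points given by Lemma \ref{lem:cone}(i).
\end{prop}
\begin{proof}
Let $\cX$ be the toric family defined by the epigraph of $\phi|_\Pi$. Its central fibre $X$ is reduced, and its components correspond to the polygons cut on $\Pi$ by the subdivision.

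Let $\cY\to\cX$ be a toric modification. Its toric divisors $D_\nu$ correspond to primitive vectors $\nu=(n,r)\in\Z^2\times\Z_{\ge0}$. Set
\[\mu_\nu=\min_\Pi(n+r\phi),\qquad \delta_\nu=\mu_\nu-\min_\Theta(n+r\phi)\ge0.\]
The Laurent polynomials $F$ and $F^\tau$ both have order $\min_\Theta(n+r\phi)$ along $D_\nu$. So, if $\cB_i$ is the closure of $B_i$, we have
\begin{equation}\label{eq:crepant}
K_\cY+\sum(1-\delta_\nu)D_\nu+\tfrac12(\cB_1+\cB_2)=-\sum\mu_\nu D_\nu+\tfrac12\operatorname{div}(FF^\tau).
\end{equation}
The divisor $-\sum\mu_\nu D_\nu$ is the pull-back of the ample $\Q$-divisor that defines $\cX$. For $\cY=\cX$, the number $\delta_\nu$ is $0$ for the components of $X$, it is $\frac12$ for $z=0$, and it is $1$ for $u=0$ and $v=0$. Hence $K_\cX+X+\Delta$ is ample and \eqref{eq:crepant} is its pull-back.

Choose $\cY$ smooth, with a fan that also refines the normal fan of the epigraph of $\phi$, without subdividing any smooth cone common to the two fans. Let $O$ be a $\T$-orbit in the central fibre of $\cY$. The restriction of $\cB_1+\cB_2$ to $O$ pulls back on $\T$ to a translate of $\{F_\gamma F_\gamma^\tau=0\}$, for some cell $\gamma$. If half of this divisor is lc on $\T$, then \eqref{eq:crepant} is lc along $O$ by inversion of adjunction, because $\delta_\nu\ge0$. This condition is trivial if $\gamma$ is a vertex. It holds by Lemma \ref{lem:cone}(ii) and our assumption if $\gamma$ is any other cell not contained in $\{j=0\}$. It also holds for an edge in $\{j=0\}$ of length at most $2$, since then $F_\gamma F_\gamma^\tau$ has at most double roots.

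There remains an edge $\gamma\subset\{j=0\}$ of length at least $3$. Up to reflection it contains $(-1,0)$ and $(2,0)$. The two-dimensional cell $\gamma'\supset\gamma$ then has $(\frac14,\frac12)$ in its interior, whatever its other vertices are. So $\gamma'\cap\Pi$ gives a component of $X$ and has an edge on the bottom side of $\Pi$. The normal cone of this edge is smooth and equals that of $\gamma$. Hence near $O$ we have $\cY=\cX$, and the central fibre is the cone with equation $F_{\gamma'}$ near $\{z=0,\ uv\ne0\}$. Lemma \ref{lem:cone}(i) applies. The Newton polygon of every form in $Z$ contains $(\pm1,0)$ and $(0,1)$, hence it contains $\Pi$; so $X=\cQ$ if $F_{\gamma'}\in Z$.

If there is no vertical edge, the central fibre is as in Example \ref{ex:toric}. If $\gamma$ is a vertical edge, rescale so that $F$ tends to $F_\gamma$. Then $\cX$ is the quadric
\begin{equation}\label{eq:V}
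x_0x_1=\ep^{\theta_++\theta_-}z_0^2,\qquad(x_0,x_1,z_0,z_1)=(\ep^{\theta_+}u^2,\ep^{\theta_-}v^2,uv,z),
\end{equation}
where $\theta_\pm=\min(\ord a_{\pm1},\ord b_{\pm1},\frac12\ord b_{\pm2})$. On the double line the cubic form $hF_\gamma$ has three distinct roots. A linear change of $z_0,z_1$ puts the central fibre in the form $(V)$.
\end{proof}

Every configuration of type $(V)$ is the central fibre of a family \eqref{eq:V}, so it is stable.

\begin{prop}\label{prop:double}
If there is a vertical edge $\gamma$ and $F_\gamma$ has a double root, then the stable model is a family of quadrics with central fibre of type $(V)$ or $(Q')$.
\end{prop}
\begin{proof}
Rescale so that $c=1$ and $F$ tends to $F_\gamma=(w-w_0)^2$, where $w_0\ne0$. Translate $w$ so that $a_0=0$. Now all coefficients of $F$ except $c$ vanish at $\ep=0$, and $h=uv(w+\mu)$ with $\mu$ a unit.

In the subdivision given by the new coefficients, let $\gamma'$ be the cell having $(0,\frac32)$ in its relative interior. It has $(0,2)$ as a vertex. Rescale $t$ and $w$ so that $F$ tends to $F_{\gamma'}$. This replaces $w$ by $\ep^\theta w$ with $\theta=2\phi(0,\frac32)>0$, so $h$ tends to a multiple of $uv$. If $\gamma'$ is an edge, then $F_{\gamma'}=w^2+b_0$ with $b_0\ne0$, and \eqref{eq:V} gives a central fibre of type $(V)$.

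Otherwise $\gamma'$ has vertices on both sides of $\{k=0\}$ and the central fibre is of type $(Q')$. We check that it is lc. The curves $B_1,B_2$ miss the vertex, and Lemma \ref{lem:cone}(ii) applies on $\{uv\ne0\}$. On $\{v=0\}$ the divisor $B_1+B_2$ is given by $(z^2+a_1z+b_2)(z^2-a_1z+b_2)$, so Lemma \ref{lem:lc}(iii) applies unless $a_1=b_2=0$. In that case $b_1\ne0$, so $B_1$ and $B_2$ are smooth at $v=z=0$ and Lemma \ref{lem:lc}(ii) applies. The line $\{u=0\}$ is symmetric.
\end{proof}

\subsection{Arcs with limit in $Z$}\label{ssec:Z}

\begin{lem}\label{lem:conics}
The configurations of type $(P_{22})$ are stable. The plane $Y$ of $o'$ is lc away from its special point.
\end{lem}
\begin{proof}
The quintic $B$ meets the line at infinity with multiplicities at most $2$, so the pair is lc along that line. If $B$ had a point $(p_0,0)$ of multiplicity $5$, then \eqref{eq:conics} would give $\beta_1=-2p_0=-\beta_1$, and all the lower coefficients would vanish. So at a point that is not lc, the tangent cone contains a line $\Lambda$ at least three times.

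Suppose that neither conic is $2\Lambda$. Then $\Lambda=B_3$ and both conics are tangent to it. They do not contain it, so they are smooth at the point, and the pair is lc by Lemma \ref{lem:lc}(ii). Hence we may assume $B_2=2\Lambda$. The conic $B_1$ is tangent to $\Lambda$. It does not contain $\Lambda$, by the condition at infinity. By Lemma \ref{lem:lc}(iii), the point of tangency lies on $B_3$. Moving it to the origin and rescaling gives \eqref{eq:o'}.
\end{proof}

\begin{prop}\label{prop:Z}
If the toric limit of an arc is a cone with equation in $Z$, then its limit configuration is as in Example \ref{ex:planes} or \ref{ex:tails}.
\end{prop}
\begin{proof}
We may assume that $F$ tends to one of the forms \eqref{eq:Z}. Let $H$ be the hyperplane class of $\cQ\subset\pp^3$, so that $2K_\cQ+B\sim H$.

Suppose that the limit is in $Z_1$. The substitutions $(p,q)\mapsto(p+\lambda q,q+\lambda p)$ belong to $\T$. At the limit they change $\beta_1+\beta_3$ by $4\lambda$ to first order, so we can arrange $\beta_1+\beta_3=0$ along the arc. Let $\theta$ be the minimum of
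\[\ord\alpha_0,\quad\ord\alpha_2,\quad\ord\beta_1,\quad\tfrac12\ord\beta_0,\quad\tfrac12\ord\beta_4;\]
it is finite by \eqref{eq:free}. If instead the limit is $o$, we arrange $\beta_0=0$ and take $\theta$ as in Lemma \ref{lem:attach}.

In both cases blow up $(p,z,\ep)$ with weights $(\theta,\theta,1)$ at $P$, and do the same at $\tau P$. The exceptional divisor $Y$ over $P$ is a plane with the conics \eqref{eq:conics} in the first case, and a tail of weight $(1,1)$ in the second. The divisor $2(K+\Delta)\sim H-\theta Y-\theta\,\tau Y$ is generated by the sections $\ep^\theta p^2,\ep^\theta q^2,pq,z$. They define a crepant birational morphism onto a family of quadrics. This morphism embeds $Y$ and $\tau Y$, and it contracts the strict transform of $\cQ$ onto their common line by the pencil $[pq,z]$. So the new central fibre is glued as in Example \ref{ex:planes}. By Lemmas \ref{lem:conics} and \ref{lem:attach} it is stable, unless it is one of the three configurations excluded there.

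In all the remaining cases the only points that are not lc are special. We apply Lemma \ref{lem:attach} at these points, twice if necessary; its hypothesis $c_{00}\not\equiv0$ follows from \eqref{eq:free}. The result is an lc model, and we check positivity using Lemma \ref{lem:attach}(i).

On the cone blown up with weights $(2,3)$ we must consider $H-E-\tau E$. The strict transform of a general curve of the pencil $[pq,z]$ is irreducible, of class $H-2E-2\tau E$ and square $\frac23$. So this class is nef. It is positive on $E$ and $\tau E$, hence its sum with $H$ is ample.

The other blown-up components are toric and carry $\OO(1)-E$, which is positive on $E$ and on the line at infinity. Its degrees on the strict transforms of the two axes are:
\begin{itemize}
\item $\frac23$ and $\frac12$, on a plane blown up with weights $(2,3)$;
\item $\frac16$ and $\frac12$, on a tail $\pp(1,2,1)$ blown up with weights $(2,3)$;
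\item $\frac12$ and $0$, on the plane of $o'$, with axes $z=0$ and $p+z=0$.
\end{itemize}
So $K+\Delta$ is nef, and it vanishes only on the two lines named in Example \ref{ex:tails}. The total space with boundary $\Delta$ is klt, since the general fibre is. The base point free theorem contracts these lines and gives the stable model.
\end{proof}

\section{The compact moduli space}\label{sec:moduli}

Recall that $\cN$ denotes the normalization of $\bGE$.

\begin{thm}\label{thm:moduli}
The variety $\cN$ is a rational projective $6$-fold with finite quotient singularities. Taking limit configurations gives a bijection between its points and the isomorphism classes of configurations of the twelve types.
\end{thm}

We will cover $\cN$ by two open sets. They are recognized by the following variant of the extension criterion of \cite[Thm.~7.3]{GG}.

\begin{lem}\label{lem:open}
Let $W$ be a normal variety, or a normal separated algebraic space of finite type, birational to $\GE$. Suppose that each point of $W$ carries a configuration, which is the limit configuration of every arc tending to that point. Suppose also that distinct points carry non-isomorphic configurations. Then $W\dashrightarrow\cN$ is an open immersion.
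\end{lem}
\begin{proof}
Every point of the closure of the graph is the limit of an arc. By Lemma \ref{lem:finite}, both projections of this closure have finite fibres. The projection to $W$ is proper and birational, hence an isomorphism. The other one is then an open immersion by Zariski's main theorem.
\end{proof}

\subsection{A toric model}
Call two functions $\psi$ on $\Theta\cap\Z^2$ equivalent if they give the same cells meeting the interior of $\Pi$, with the same points where $\psi=\phi$ in each of these cells. Modulo affine functions, the closures of the classes form a complete fan of dimension $6$. Indeed, it is the common refinement of the normal fans of the fibres, over the interior of $\Pi$, of the projection from the $8$-simplex to $\Theta$ (cf.\ \cite{BS}). Let $W$ be the toric variety of the subfan of cones with no vertical edge.

On such a cone, $\psi$ is uniquely the sum of three terms: an affine function; a non-negative combination of $\max(0,k-2j+1)$ and $\max(0,k-3j+2)$, or their mirror images, one for each cut present; and a non-negative function supported on the points not marked in the cells. So the cones are simplicial.

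A point of $W$ is given by a set of cuts and a form $F$ as in Example \ref{ex:toric}, modulo the torus whose cocharacters are the functions affine on each $\Theta_i$. Thus it carries a toric configuration, possibly with $F\in Z$. This is the central fibre given by Proposition \ref{prop:toric} for every arc tending to the point.

\begin{lem}\label{lem:toriciso}
Distinct points of $W_0:=W/\iota$ carry non-isomorphic configurations. The automorphisms of a toric configuration on $\cQ$ lie in $\T\rtimes\langle\iota\rangle$.
\end{lem}
\begin{proof}
Consider the group of automorphisms of a component $X_i$ that commute with $\tau$ and preserve $B_3$ and the double curves. Its identity component is generated by $\T$ and root subgroups (\cite{Dem}). Such a root pairs to $-1$ with an inner normal $(\pm1,-1)$ of $\Pi_i$, and non-negatively with the other inner normals. Up to reflection, the inner normals of $\Pi_i$ include one of the triples
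\begin{gather*}
\{(-1,-1),(1,-1),(0,1)\},\qquad\{(-1,-1),(1,-1),(-1,3)\},\\
\{(-1,-1),(0,1),(1,-2)\},\qquad\{(-1,-1),(0,1),(1,-3)\},
\end{gather*}
and $(1,-1)$ is not a normal in the last two cases. In each case the only possible roots are $(\pm1,0)$, and their subgroups do not commute with $\tau$. So the identity component is $\T$.

It follows that an isomorphism of toric configurations is toric on each component. It preserves $K_X+\Delta$, $B_3$ and the double curves, so it matches the polygons $\Pi_i$ together with their bottom edges and cuts. Up to $\iota$, this forces the lattice maps to be the identity. The isomorphism is then given by elements of $\T$ that agree on the double curves, and so the two forms define the same point of $W$.
\end{proof}

\subsection{Weighted blow-ups}
We keep the names $Z_i$ and $o$ for the images in $W_0$. The $Z_i$ form a chain of three rational curves. Following the steps of \S\ref{ssec:Z}, we construct proper birational maps $W_3\to W_2\to W_1\to W_0$ such that:
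\begin{itemize}
\item[(a)] $W_i$ is locally the quotient of a smooth chart by a finite group;
\item[(b)] each point carries a configuration, which is the central fibre reached at that step by every arc tending to the point;
\item[(c)] distinct points carry non-isomorphic configurations, and the automorphisms of an unstable configuration are induced by the group of its chart.
\end{itemize}
Near $Z$, the variety $W_0$ is the quotient of an open subset of $\pp^8$ by $\T\rtimes\langle\iota\rangle$. So these properties hold for $W_0$, by Lemma \ref{lem:toriciso}.
\smallskip

\emph{The curve $Z_1$.} Use the slice $\beta_2=1$, $\beta_1+\beta_3=0$. Let $W_1$ be the blow-up of $(\alpha_0,\alpha_2,\beta_1,\beta_0,\beta_4)$ with weights $(1,1,1,2,2)$. This is well defined, because the stabilizer of $\{pq=0\}$ is generated by $\tau$, $\iota$ and the rescalings of $z$, and these preserve the slice and the weights.

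To describe the blow-up, replace each coefficient of weight $n$ by $e^n$ times a new coefficient with the same name. Substitute $(ep,ez)$ for $(p,z)$ in \eqref{eq:local} and divide by $e^2$. With $d=e^2$ we obtain
\begin{equation}\label{eq:d}
\begin{aligned}
f_1&=\beta_0+\beta_1p+\alpha_0z+\beta_2p^2+\alpha_1pz+cz^2+dp^2(\beta_3p+\alpha_2z)+d^2\beta_4p^4,\\
f_2&=\beta_4+\beta_3p-\alpha_2z+\beta_2p^2-\alpha_1pz+cz^2+dp^2(\beta_1p-\alpha_0z)+d^2\beta_0p^4.
\end{aligned}
\end{equation}
The element $(p,z)\mapsto(-p,-z)$ of $\T\rtimes\langle\iota\rangle$ acts by $e\mapsto-e$. So we take charts of $W_1$ in which $d$, rather than $e$, is a coordinate. The exceptional divisor $d=0$ parametrizes the pairs of conics \eqref{eq:conics}, up to $\tau$ and rescaling of $p$ and $z$. This gives (a) and (b).

Up to $\tau$, an isomorphism of configurations on exchanged planes is an affine map of $Y$. It preserves $\{z=0\}$ and commutes at infinity with $z\mapsto-z$. It also fixes the origin, because of the normalization $\beta_1+\beta_3=0$. So it rescales $p$ and $z$, and (c) follows. In particular $o'$ is a single point of $W_1$.
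\smallskip

\emph{Special points.} Every unstable configuration on $W_1$ has exactly one special point $P$ at which $B_1$ is smooth. Over a chart, let $x,y$ be the local equations of the two smooth branches at $P$. The Taylor coefficients $c_{ij}$ of $f_2$ are then functions on the chart.

\begin{lem}\label{lem:versal}
The $c_{ij}$ with $n_{ij}>0$ are part of a system of coordinates on the chart. The blow-up of these coordinates with weights $n_{ij}$ does not depend on the choice of local equations.
\end{lem}
\begin{proof}
Multiplying $x,y,f_2$ by units changes $c_{ij}$ into a unit multiple of itself, plus a combination of the other $c_{i'j'}$ with $i'\le i$ and $j'\le j$. These have greater weight, which proves the second statement.

For the first, we must show that the differentials of the $c_{ij}$ are independent. We may do so on the family \eqref{eq:d} with all coefficients free, taking $d=1$ away from the exceptional divisor. Indeed, this family is pulled back from the chart by a smooth map: near $d=0$ the slice is restored by rescaling and by the substitutions
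\[(p,z)\mapsto\bigl((p+\lambda)/(1+d\lambda p),\ z/(1+d\lambda p)^2\bigr).\]
Keep the $1$-jet of $f_1$ at the special point fixed. The $2$-jet of $f_2$ can still be varied arbitrarily. The accompanying change of $f_1$ has order at least $2$, so it affects the expansion of $f_2$ in $x,y$ only in order at least $3$. This settles the weights $(2,3)$ and $(1,1)$, for which $n_{ij}>0$ implies $i+j\le2$.

At $o'$, given by \eqref{eq:o'}, the change of $y=f_1$ has weight at least $2$, so it affects $f_2$ only in weight at least $4$. The only further monomial needed is $x^3$. It is supplied by $\partial f_2/\partial d=p^2(p-z)$, whose initial form is $-2x^3$.
\end{proof}

Let $W_2\to W_1$ be this weighted blow-up at the two points $o$ and $o'$; at each of them there are six coordinates $c_{ij}$. By Lemma \ref{lem:attach}, the exceptional divisors parametrize all the tails of weights $(1,1)$ and $(1,2)$, and (b) holds. They contain three unstable points. At each of these, one $\bar c_{ij}$ can be normalized to $1$. The other five are coordinates on the chart, and they are exactly the five coefficients of positive weight at the new special point. So Lemma \ref{lem:versal} also holds on $W_2$.

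Hence the unstable locus of $W_2$ is a smooth curve in each chart, and it meets the exceptional divisors in finite sets. It is therefore the disjoint union of the strict transforms of $Z_2$ and $Z_3$. Let $W_3\to W_2$ be its weighted blow-up, with weights $(1,2,3,4,6)$. The fibres parametrize all the tails of weight $(2,3)$.

We check (c) for these blow-ups. Over $o$ we argue as for $Z_1$, the origin being now $B_1\cap B_3$. In the other cases an isomorphism preserves the new tails, since they are the ends of the chain of components. So it induces an isomorphism of the configurations to which the tails were attached. (Over $o'$, the contracted lines are first restored by blowing up the points where two double curves meet.) By (c) for the previous step, we may assume that this induced isomorphism is the identity. On a tail, the map then preserves the three coordinate curves and is the identity on $\{s=0\}$. So it rescales $s$, and (c) follows.

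By Propositions \ref{prop:toric} and \ref{prop:Z}, all the configurations on $W_3$ are stable. They are precisely those of the ten types other than $(Q')$ and $(V)$. By Lemma \ref{lem:open}, $W_3$ is an open subset of $\cN$.

\subsection{Configurations on quadrics}
Use the coordinates and the involution of $\pp^3$ from Example \ref{ex:quadrics}. Consider triples consisting of a linear form $l(z_0,z_1)$, possibly zero, a plane $\{h(z_0,z_1)=0\}$, and a quadric section $B_1$ of $X=\{x_0x_1=l^2\}$. Those giving stable configurations form a smooth irreducible variety $U$ of dimension $11$.

The $5$-dimensional group $\Gamma=O(x_0x_1)\times GL_2\times\{\pm1\}$ acts on $U$, the last factor by $l\mapsto-l$. Since $2(K_X+\Delta)\sim\OO_X(1)$, isomorphisms of these configurations are linear. So the orbits are the isomorphism classes. The action is proper: by uniqueness of stable models, an isomorphism between two arcs with limits in $U$ extends over $\ep=0$, and it is still linear there. Hence $U/\Gamma$ is a separated algebraic space with finite quotient singularities (\cite{KM}). By Lemma \ref{lem:open} it is an open subset of $\cN$. It contains all configurations of types $(Q)$, $(Q')$ and $(V)$, and by \S\ref{sec:reduction} it contains no others.

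\begin{proof}[Conclusion of the proofs of Theorems \ref{thm:main} and \ref{thm:moduli}]
An arc with no vertical edge has a limit in $W_0$, hence in $W_3$. An arc with a vertical edge has a limit in $U/\Gamma$, by Propositions \ref{prop:toric} and \ref{prop:double}. So $\cN=W_3\cup U/\Gamma$, and $\cN$ has finite quotient singularities. The two open sets overlap in the locus of type $(Q)$. Therefore the points of $\cN$ correspond bijectively to the configurations of the twelve types. In particular each of these configurations is a limit, and it determines the limit surface. Rationality was proved in Lemma \ref{lem:eq}.
\end{proof}

\section{The boundary}\label{sec:boundary}

The \emph{boundary} of $\cN$ is the preimage of $\bGE\setminus\GE$.

\begin{thm}\label{thm:boundary}
The boundary of $\cN$ has exactly thirteen irreducible components. They are the closures of:
\begin{enumerate}
\item[(i)] three divisors of type $(Q)$: the locus $D_1$ where $c=0$, the locus $D_2$ where $b_2b_{-2}=0$, and the locus $D_3$ where $B_1,B_2,B_3$ meet at a point with $uv\ne0$;
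\item[(ii)] eight more divisors: one for each of the types $(Q')$, $(L)$, $(M)$, $(P_{22})$, $(P_{13})$, $(P^t_{22})$, and two for the type $(Q^c)$;
\item[(iii)] a surface $R_2$ and a curve $R_1$ of type $(Q)$, given respectively by
\[F=(z-\mu uv)^2+\alpha(z-\mu uv)pq+\beta p^2q^2,\qquad F=z^2+\alpha zp^2+\beta p^4.\]
\end{enumerate}
\end{thm}
\begin{proof}
We first show that the boundary is the complement of the admissible locus. Suppose that $S$ has canonical singularities. By Corollary \ref{cor:normal}, $S=S(F,h)$. In type $(Q')$, the surface $\wt S$ has four points $\frac14(1,1)$ over the vertex, permuted freely by $G$, so this type is excluded. In type $(Q)$, the element $g$ acts on the canonical forms $u,v$ with eigenvalues $\pm i$ and on $\xi$ with eigenvalue $-1$. So any non-trivial stabilizer acts non-trivially on the fibre of $\omega_{\wt S}$. As $S$ is Gorenstein, \eqref{eq:free} holds, and so $F$ is admissible.

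By \S\ref{sec:moduli}, the complement of the locus of type $(Q)$ is the union of the two toric divisors $(L)$ and $(M)$, the five exceptional divisors of $W_3\to W_0$, and the image of the irreducible divisor $\{l\wedge h=0\}\subset U$. This gives (ii). In type $(Q)$, condition \eqref{eq:free} fails exactly on $D_1\cup D_2\cup D_3$. These divisors are irreducible: $\iota$ exchanges $b_2$ and $b_{-2}$, and $D_3$ is the image of the linear space $\beta_0=\beta_4=0$.

It remains to find the forms that satisfy \eqref{eq:free} but are not klt, that is, for which $B$ has a non-simple singularity $P$. By \eqref{eq:free}, no two of the $B_i$ have a common component, at most two pass through $P$, and $P\ne\tau P$.

Suppose that $B_1$ and $B_2$ have a common singular point $P$; this includes the case of non-reduced $B_1$. Then $B_1$ is singular at $P$ and $\tau P$. These points lie on distinct rulings, since $c\ne0$, so $uv\ne0$ at $P$. Translating $w$ and using \eqref{eq:local}, we obtain the family $R_2$.

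Otherwise $B_1$ is reduced. Its singularities are of type $A_n$ with $n\le3$, because $a^2-4cb$ is a nonzero quartic. Up to exchanging $P$ and $\tau P$, a non-simple singularity then requires $B_1$ to have a tacnode at $P$, with $B_2$ or $B_3$ tangent to it. Thus $B_1=H_1+H_2$ for two plane sections tangent at $P$. If $B_2$ were tangent to them, then some $H_i$ would be tangent to $\tau H_i$ at both $P$ and $\tau P$. So $H_i=\tau H_i$, a contradiction. Hence $B_3$ is tangent to them, and we obtain $R_1$.

Modulo rescaling of $z$, the two families have dimensions $2$ and $1$. Their general members satisfy \eqref{eq:free}, so they lie on none of the eleven divisors. For the general member of $R_1$, the curves $B_1$ and $B_2$ have no common singular point, so $R_1\not\subset R_2$.
\end{proof}

\begin{remark}
The singularity of the general surface in each component with $X=\cQ$ can be read from \eqref{eq:cover}. On $D_1$ it is the quotient by $G$ of a simple elliptic singularity of degree $4$. On $D_2$ it is the quotient by $G$ of $y_1y_3=\xi^4$, that is, the Wahl singularity $\frac1{16}(1,3)$. On $D_3$ and in type $(Q')$ it is $\frac14(1,1)$. On $R_2$ and $R_1$ it is simple elliptic, of degree $4$ and $2$ respectively.

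The four examples of \cite[\S6.3]{MP} are all of type $(Q)$: the first two lie in $R_2$, the third in $D_2$ and the fourth in $D_1$. The degeneration of $\Z_4$-Godeaux surfaces written down in \cite[\S2]{Kaz} has $h=uv$, as in type $(Q')$.
\end{remark}

\end{document}
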